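\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath}

\def\e{\varepsilon}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathcal{C}}
\def\tilde{\widetilde}
\numberwithin{equation}{section}
\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}

\begin{document}
\title{Exact maximal and minimal spreading speeds for the Fisher-KPP equation in arbitrary one-dimensional media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the solutions with compactly supported initial data of
$$\partial_t u=\partial_{xx}u+f(x,u),$$
where $f$ is of KPP type and its growth rate $\mu(x)$ at $u=0$ is only assumed to lie between two positive constants. We determine, up to $o(x)$, the time at which the solution reaches the point $x$. This yields exact formulas for the minimal and maximal spreading speeds, and a necessary and sufficient condition for their equality. We then consider the media $\mu(x)=\mu_0(\phi(x))$, with $\mu_0$ periodic, for which Garnier, Giletti and Nadin asked for such a condition. If $\phi$ is concave, the two speeds agree if and only if $x\phi'(x)\to+\infty$. If $1/(x\phi'(x))\to C>0$, we compute both speeds, and they differ for every $C$. We also characterize the functions $\phi$ for which the speed is unique whatever $\mu_0$ is.
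\end{abstract}

\section{Introduction}

\subsection{Hypotheses}

Let $u$ be the solution in $(0,+\infty)\times\R$ of
\begin{equation}\label{RD}
\partial_t u=\partial_{xx}u+f(x,u)
\end{equation}
with a compactly supported initial datum $0\le u_0\le 1$, $u_0\not\equiv0$. The function $f$ is measurable in $x$, and Lipschitz-continuous in $u\in[0,1]$ uniformly in $x$. We suppose that
$$f(x,0)=0,\qquad f(x,1)\le0,\qquad f(x,u)\le\mu(x)u,\qquad 0<m\le\mu(x)\le M,$$
and that $f(x,u)/u\to\mu(x)$ as $u\to0^+$, uniformly in $x$. Our main theorem needs nothing more.

We will apply it to the class of media introduced in \cite{GGN}:
\begin{equation}\label{hypmu}
\left\{\begin{array}{l}
\mu(x)=\mu_0(\phi(x)),\\[2pt]
\mu_0 \hbox{ is continuous and 1-periodic},\quad 0<m=\min\mu_0<\max\mu_0=M,\\[2pt]
\phi\in\C^1(\R),\quad \phi'>0,\quad \phi(x)\to+\infty \hbox{ and } \phi'(x)\to0 \hbox{ as } x\to+\infty.
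\end{array}\right.
\end{equation}
A function $\mu_0$ as in \eqref{hypmu} will be called a \emph{profile}.

\subsection{The spreading speeds and earlier works}

Following \cite{GGN}, the minimal and maximal spreading speeds are
\begin{align*}
w_*&=\sup\Big\{c>0\ \Big|\ \liminf_{t\to+\infty}\ \inf_{0\le x\le ct}u(t,x)>0\Big\},\\
w^*&=\inf\Big\{c>0\ \Big|\ \lim_{t\to+\infty}\ \sup_{x\ge ct}u(t,x)=0\Big\}.
\end{align*}
They coincide in homogeneous media \cite{AW}, and in periodic or random stationary ergodic media \cite{GF}. For general coefficients, bounds were obtained by Berestycki, Hamel and Nadin \cite{BHN}. Berestycki and Nadin \cite{BN1,BN2} then bounded $w_*$ from below and $w^*$ from above by means of generalized principal eigenvalues. Their bounds match in several classes of media, including almost periodic ones. We refer to \cite{LXZ} for recent work on slowly varying almost periodic media. We know of no exact formula for $w_*$ or $w^*$ that holds without a structural hypothesis on $\mu$.

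The closest work is that of Garnier, Giletti and Nadin \cite{GGN}, who proved the following under \eqref{hypmu}. If $x\phi'(x)\to0$, then $w_*=2\sqrt m$ and $w^*=2\sqrt M$. If $1/(x\phi'(x))\to C$ and $C$ is large enough, then $w_*<w^*$. If $\phi''/\phi'^2\to0$, $\phi'''/\phi'^2\to0$ and $f$ satisfies a H\"older condition at $u=0$, then both speeds equal
$$w_\infty:=\min_{k\ge M}\frac{k}{\int_0^1\sqrt{k-\mu_0(y)}\,dy},$$
the large period limit found by Hamel, Nadin and Roques \cite{HNR}. They left open the problem of finding necessary and sufficient conditions for $w_*=w^*$, in the class \eqref{hypmu} and in general. The width of the level sets in related media was later studied in \cite{HN,DHH}.

Several known ideas enter our approach. In media of the form $\mu(\e x)$, the limit $\e\to0$ is described by a variational problem over paths, due to Freidlin \cite{F} and to Evans and Souganidis \cite{ES}. Freidlin also observed that a favorable region may be invaded before the front reaches it. Monotone Lagrange multipliers were used by Mallein \cite{Ma} to identify the speed of branching random walks in time-inhomogeneous environments. Finally, we measure spatial decay through the diagonal of the Green function, as in Davies and Harrell \cite{DH}.

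\section{Statement of the results}

We begin with the idea behind the formulas. If a solution $e^{kt}\psi(x)$ of the linearized equation decays in space at the rate $q$, its level sets need the time $q/k$ to cover a unit length. Such a positive solution exists locally when $k$ exceeds the local principal eigenvalue. Moreover,
\begin{equation}\label{flat}
\min\{1,e^{k\sigma}\}\le e^{k'\sigma}\quad\hbox{for all }\sigma\in\R\hbox{ and }0<k'\le k.
\end{equation}
Hence, when these solutions are chained into an upper bound, $k$ is allowed to decrease along the way. We will see that the best nonincreasing $k$ gives the exact travel time along a path. One must then minimize over paths, since a point may be invaded from the right.

\subsection{Arbitrary media}

For a bounded open interval $J$, let $\lambda(J)$ be the largest Dirichlet eigenvalue of $\partial_{xx}+\mu$ in $J$. For $z\in J$ and $k\ge\lambda(J)$, set
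\begin{equation}\label{defq}
q_J(z,k):=\frac12\inf\Big\{\int_J\psi'^2+(k-\mu)\psi^2\ \Big|\ \psi\in H^1_0(J),\ \psi(z)=1\Big\}\ge0.
\end{equation}
Let $\ell_0:=3/\sqrt m$. Fix any continuous nondecreasing $\ell:[0,+\infty)\to[\ell_0,+\infty)$ with $\ell(z)\to+\infty$ and $\ell(z)/z\to0$, for instance $\ell(z)=\ell_0+\sqrt z$. We put
$$W(z):=(z-\ell(z),z+\ell(z)),\qquad \lambda(z):=\lambda(W(z)),\qquad q(z,k):=q_{W(z)}(z,k).$$
The function $\lambda$ is continuous, and $q$ is upper semicontinuous.

A \emph{path} of length $S$ is a continuous map $\xi:[0,S]\to[0,+\infty)$ made of finitely many affine pieces of slope $\pm1$. A function $k:[0,S]\to\R$ is \emph{admissible} for $\xi$ if it is nonincreasing and $k(s)\ge\lambda(\xi(s))$ for all $s$. The \emph{travel time} of $\xi$ is
$$E(\xi):=\sup_{k\hbox{\scriptsize\ admissible}}\ \int_0^S\frac{q(\xi(s),k(s))}{k(s)}\,ds.$$
For $x>0$, we denote by $T(x)$ the travel time of the straight path from $0$ to $x$, and by $\Theta(x)$ the infimum of $E(\xi)$ over all paths from $0$ to $x$.

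\begin{thm}\label{th:gen}
\begin{enumerate}
\item There exists $\eta>0$ such that, for all $\e\in(0,1)$,
$$\lim_{x\to+\infty}\ \sup_{t\le(1-\e)\Theta(x)}u(t,x)=0\quad\hbox{and}\quad\liminf_{x\to+\infty}\ \inf_{t\ge(1+\e)\Theta(x)}u(t,x)\ge\eta.$$
\item The spreading speeds are
$$w_*=\liminf_{x\to+\infty}\frac{x}{\Theta(x)},\qquad w^*=\limsup_{x\to+\infty}\frac{x}{\Theta(x)}=\limsup_{x\to+\infty}\frac{x}{T(x)}.$$
\item One has $w_*=w^*$ if and only if $T(x)/x$ converges as $x\to+\infty$.
\end{enumerate}
\end{thm}

In particular, these limits do not depend on $\ell$, and both speeds depend only on $\mu$. Example~4 shows that $\Theta$ cannot be replaced by $T$ in the formula for $w_*$.

\subsection{Slowly varying media}

Define $E_0$, $T_0$ and $\Theta_0$ as above, with $\mu(z)$ in place of $\lambda(z)$ and $\sqrt{k-\mu(z)}$ in place of $q(z,k)$. Thus
$$T_0(x)=\sup\Big\{\int_0^x\frac{\sqrt{k(z)-\mu(z)}}{k(z)}\,dz\ \Big|\ k\hbox{ nonincreasing},\ k\ge\mu\hbox{ on }[0,x]\Big\}.$$

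\begin{thm}\label{th:slow}
Suppose that $\mu$ is continuous and that $\sup_{|y-z|\le1}|\mu(y)-\mu(z)|\to0$ as $z\to+\infty$, which is the case under \eqref{hypmu}. Then Theorem \ref{th:gen} holds with $T_0$ and $\Theta_0$ in place of $T$ and $\Theta$.
\end{thm}

This gives a criterion for each pair $(\mu_0,\phi)$. The next two results express it in terms of $\phi$ alone. We say that $\phi$ has the \emph{limit distribution} $\nu$, a probability measure on $\R/\Z$, if
$$\frac1x\int_0^xh(\phi(z))\,dz\to\int h\,d\nu\quad\hbox{as }x\to+\infty$$
for every continuous 1-periodic $h$. If $\nu$ is the Lebesgue measure, $\phi$ is \emph{equidistributed}.

\begin{thm}\label{th:equi}
Let $\phi$ be as in \eqref{hypmu}.
\begin{enumerate}
\item One has $w_*=w^*$ for every profile if and only if $\phi$ has a limit distribution $\nu$ and
\begin{equation}\label{gap}
\phi(\rho x)-\phi(x)\to+\infty\quad\hbox{as }x\to+\infty,\hbox{ for all }\rho>1.
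\end{equation}
The common speed $w_\nu$ is then given by $\displaystyle\frac1{w_\nu}=\max_{k\ge M}\frac1k\int\sqrt{k-\mu_0}\,d\nu$.
\item One has $w_*=w^*=w_\infty$ for every profile if and only if $\phi$ is equidistributed. This holds as soon as, for some $x_0$, the total variation of $1/\phi'$ on $[x_0,x]$ is $o(x)$.
\end{enumerate}
\end{thm}

The last condition is satisfied if $\phi\in\C^2$ and $\phi''/\phi'^2\to0$. So the hypothesis on $\phi'''$ and the H\"older condition in \cite{GGN} can both be dropped.

\begin{thm}\label{th:sharp}
Assume \eqref{hypmu}, with an arbitrary profile $\mu_0$.
\begin{enumerate}
\item If $\phi$ is concave near $+\infty$, then $w_*=w^*$ if and only if $x\phi'(x)\to+\infty$. In that case both speeds equal $w_\infty$.
\item If $\limsup_{x\to+\infty}x\phi'(x)<+\infty$, then $w_*<w^*$.
\item If $1/(x\phi'(x))\to C\in(0,+\infty)$, then
$$w_*=\inf_{1\le x\le e^C}\frac{x}{\Theta_C(x)}\ <\ w^*=\sup_{1\le x\le e^C}\frac{x}{T_C(x)},$$
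where $T_C$ and $\Theta_C$ are the functions $T_0$ and $\Theta_0$ of the medium $\mu_C(z):=\mu_0(C^{-1}\ln z)$, with $\mu_C(0):=M$.
\end{enumerate}
\end{thm}

\subsection{Examples}

Taking $k$ constant on the one hand, and maximizing the integrand pointwise on the other, we get for $k\ge M$ and $0\le x\le y$:
\begin{equation}\label{elem}
\int_0^x\frac{\sqrt{k-\mu}}{k}\le\Theta_0(x)\le T_0(x),\qquad T_0(y)\le T_0(x)+\int_x^y\frac{1}{2\sqrt\mu},
\end{equation}
where $T_0(0)=\Theta_0(0)=0$. If $\mu_0=1+\e h$ with $|h|\le1$ and $\e\le1/2$, the choice $k=2$ gives
\begin{equation}\label{small}
\frac{\Theta_0(x)}x,\ \frac{T_0(x)}{x}=\frac12-\frac{\e}{4x}\int_0^xh(\phi(z))\,dz+O(\e^2),
\end{equation}
with an absolute constant in the remainder. Below, $\phi$ is only specified for large $x$.

\medskip\noindent{\bf Example 1:} $\phi(x)=C^{-1}\ln x$. The speeds differ for all $C>0$. For $\mu_0(y)=1+\e\cos2\pi y$, formula \eqref{small} yields
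$$w_*=2-\frac{\e C}{\sqrt{C^2+4\pi^2}}+O(\e^2),\qquad w^*=2+\frac{\e C}{\sqrt{C^2+4\pi^2}}+O(\e^2).$$

\medskip\noindent{\bf Example 2:} $\phi(x)=\sqrt x+\frac{b(x)}{2\pi}\sin(2\pi\sqrt x)$, with $b(x)=\frac12\sin(\ln\ln x)$. Here $x\phi'(x)\to+\infty$. As $\sqrt x$ is equidistributed and $b(\rho x)-b(x)\to0$ locally uniformly in $\rho>0$, the mean of $\cos2\pi\phi$ over $[0,x]$ is
$$-\frac1{2\pi}\int_0^{2\pi}\sin\theta\,\sin\big(b(x)\sin\theta\big)\,d\theta+o(1).$$
It has no limit, so $w_*<w^*$ for $\mu_0(y)=1+\e\cos2\pi y$ and $\e$ small. Thus $x\phi'\to+\infty$ is not sufficient without concavity.

\medskip\noindent{\bf Example 3:} $\phi$ has the limit distribution $\delta_{y_0}$, and $2\mu_0(y_0)\ge M$. Then \eqref{elem} with $k=2\mu_0(y_0)$ gives $w_*=w^*=2\sqrt{\mu_0(y_0)}$. Such a $\phi$ can be a smoothed staircase that grows as slowly as one wishes. Thus $x\phi'\to+\infty$ is not necessary without concavity.

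\medskip\noindent{\bf Example 4:} $\mu(z)=1+4\sum_{n\ge3}(1-|z-2^n|/n)_+$. At $X=2^n$, admissibility forces $k\ge5$ on $[0,X]$, so $T_0(X)\le2X/5$. A point $x\in[X,2X]$ can be reached directly or by turning back at $2X$, whence
$$\Theta_0(x)\le\min\Big\{\frac{2X}5+\frac{x-X}2,\ \frac{4X}5+\frac{2X-x}2\Big\}\le\frac{17}{38}\,x.$$
Taking $k=5$ up to $X+n$ and $k=2$ afterwards gives $T_0(2X-n-1)\ge9X/10-o(X)$. Therefore $\liminf x/T_0(x)\le20/9<38/17\le w_*$.

\bigskip\noindent{\bf Organization of the paper:} Section \ref{sec:prel} collects the properties of $q_J$ and $E$. We prove Theorem \ref{th:gen} in Section \ref{sec:gen}, and the three other theorems in Section \ref{sec:slow}.

\section{Decay rates and travel times}\label{sec:prel}

\subsection{The local decay rate}

By definition, $q_J(z,k)$ is nondecreasing in $k$. Enlarging $J$ increases $\lambda(J)$ and decreases $q_J$. We also recall that
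\begin{equation}\label{eig}
\inf_J\mu-\pi^2/|J|^2\le\lambda(J)\le\sup_J\mu.
\end{equation}
In particular, $m/2\le\lambda(J)\le M$ if $|J|\ge2\ell_0$.

\begin{lem}\label{lem:q}
Let $(z-d,z+d)\subset J$ and $k\ge\lambda(J)$. Then
\begin{equation}\label{qbound}
\big(k-\sup\nolimits_J\mu\big)_+^{1/2}\le q_J(z,k)\le\big(k-\inf\nolimits_J\mu\big)_+^{1/2}+1/d.
\end{equation}
If $d\ge\ell_0$, then $k\mapsto q_J(z,k)/k$ is nonincreasing on $[9M,+\infty)$.
\end{lem}
{\bf Proof.} For $\kappa\ge0$ and $\psi$ as in \eqref{defq}, one has $\int\psi'^2+\kappa^2\psi^2\ge\kappa\int|(\psi^2)'|\ge2\kappa$. For $\psi(y)=\sinh(\kappa(d-|y-z|)_+)/\sinh(\kappa d)$, or its limit if $\kappa=0$, the same integral equals $2\kappa\coth(\kappa d)\le2\kappa+2/d$. This proves \eqref{qbound}.

The function $F(y):=y\,q_J(z,1/y)$ is an infimum of affine functions, hence concave. By \eqref{qbound},
$$F\Big(\frac1{9M}\Big)\le\frac{10}{27\sqrt M}<\frac1{2\sqrt M}\le F\Big(\frac1{2M}\Big).$$
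So $F$ is nondecreasing on $(0,1/(9M)]$. \hfill$\Box$

\bigskip

A \emph{step} of size $L\ge\ell_0$ is a pair $(a,b)$ with $b=a\pm L$. We attach to it the interval $J=(a-2L,a+2L)$ and, for $k>\lambda(J)$, the number
$$\gamma(k):=\Big|\int_a^bq_J(z,k)\,dz\Big|.$$
The \emph{cell} of the step is $(b-L,b+L)$, that is, the half of $J$ containing $b$. Let $\psi_k$ solve $\psi''+\mu\psi=k\psi$ in the cell, with $\psi_k(a)=1$ and $\psi_k=0$ at the other endpoint. By the maximum principle, $\psi_k$ is positive in the cell and nonincreasing in $k$.

\begin{lem}\label{lem:step}
For each $\delta>0$ there is $K=K(\delta,m,M)$ such that, for every step and all $k\in[\lambda(J)+\delta,10M]$,
$$\psi_k\le K,\qquad|\ln\psi_k(b)+\gamma(k)|\le K,\qquad0\le\gamma'(k)\le KL,\qquad|\gamma''(k)|\le KL.$$
\end{lem}
{\bf Proof.} By symmetry we take $b=a+L$. Let $Q(\psi)$ be the integral in \eqref{defq}. Since $Q(\psi)\ge\delta\int\psi^2$ on $H^1_0(J)$,
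\begin{equation}\label{coer}
\|\psi\|_\infty^2\le\int_J\psi'^2+\psi^2\le\Big(1+\frac{M+1}\delta\Big)Q(\psi).
\end{equation}
With \eqref{qbound}, this shows that for $z\in[a,b]$, $q_J(z,k)$ lies between two positive constants depending only on $\delta,m,M$. The minimizer for $q_J(a,k)$ equals $\psi_k$ in the cell, so \eqref{coer} also bounds $\psi_k$.

Let $\psi_-$ and $\psi_+$ be positive solutions of $\psi''+\mu\psi=k\psi$ in $J$ that vanish at its left and right endpoint respectively. The minimizer for $q_J(z,k)$ equals $\psi_-/\psi_-(z)$ to the left of $z$ and $\psi_+/\psi_+(z)$ to the right. An integration by parts gives
\begin{equation}\label{green}
2q_J(z,k)=\Big(\ln\frac{\psi_-}{\psi_+}\Big)'(z)=\frac{\psi_-'\psi_+-\psi_+'\psi_-}{\psi_-\psi_+}(z)=\frac1{G(z,k)},
\end{equation}
where $G(z,k)$ is the diagonal of the Dirichlet Green function of $k-\mu-\partial_{xx}$ in $J$. As the Wronskian is constant, we recover the Davies-Harrell identity
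$$\psi_k(b)=\frac{\psi_+(b)}{\psi_+(a)}=\Big(\frac{q_J(a,k)}{q_J(b,k)}\Big)^{1/2}e^{-\gamma(k)},$$
which proves the second bound.

Finally, $G(z,k)=\sum_j\chi_j(z)^2/(k-\lambda^{(j)})$, where $\lambda^{(j)}\le\lambda(J)$ and $\chi_j$ are the Dirichlet eigenvalues and normalized eigenfunctions. Hence $|\partial_kG|\le G/\delta$ and $|\partial_k^2G|\le2G/\delta^2$. By \eqref{green}, $\partial_kq_J$ and $\partial_k^2q_J$ are uniformly bounded on $[a,b]$, and we integrate in $z$. \hfill$\Box$

\subsection{The travel time}

Set $c_0:=1/(2\sqrt M)$, $C_0:=3/\sqrt m$ and $A:=2C_0/c_0$. By \eqref{eig} and \eqref{qbound},
\begin{equation}\label{pair}
m/2\le\lambda(z)\le M,\qquad0\le q(z,k)\le C_0k\ \hbox{ for }k\ge\lambda(z),\qquad q(z,2M)\ge\sqrt M.
\end{equation}
If $k$ is admissible, so is $\min\{k,9M\}$. By Lemma \ref{lem:q}, we may thus restrict the supremum defining $E$ to $k\le9M$.

\begin{lem}\label{lem:E}
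\begin{enumerate}
\item A path $\xi$ of length $S$ satisfies $c_0S\le E(\xi)\le C_0S$.
\item If $\xi$ is the path $\xi_1$ followed by $\xi_2$, then $E(\xi_2)\le E(\xi)\le E(\xi_1)+E(\xi_2)$.
\item For all $x>0$, $\inf_{y\ge x}T(y)\le\Theta(x)\le T(x)$.
\end{enumerate}
\end{lem}
{\bf Proof.} Part 1 follows from \eqref{pair}, with $k\equiv2M$ for the lower bound. For part 2, admissible functions for $\xi$ restrict to admissible functions for $\xi_1$ and $\xi_2$, and an admissible $k$ for $\xi_2$ extends to $\xi$ by the constant $\max\{k(0),M\}$. Note that these two parts use only \eqref{pair}.

For part 3, let $\xi:[0,S]\to[0,+\infty)$ join $0$ to $x$. Call $s$ a \emph{record} if $\lambda(\xi(s))\ge\lambda(\xi(s'))$ for all $s'\ge s$. The records form a closed set containing $S$. Let $s^*$ be the first record such that $y:=\xi(s^*)\ge x$. We claim that $E(\xi)\ge T(y)$.

Put $\zeta(s):=\min_{[s,s^*]}\xi$ for $s\le s^*$, and $\zeta(s):=y$ for $s\ge s^*$. This function goes from $0$ to $y$, is piecewise affine with slopes $0$ and $1$, and equals $\xi$ wherever its slope is $1$. Let $k$ be admissible for the straight path to $y$. We check that $k\circ\zeta$ is admissible for $\xi$. For $s\ge s^*$, one has $\lambda(\xi(s))\le\lambda(y)\le k(y)$. For $s<s^*$, let $s'$ maximize $\lambda\circ\xi$ over $[s,s^*]$. Then $s'$ is a record, so $\zeta(s)\le\xi(s')\le y$, and
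$$\lambda(\xi(s))\le\lambda(\xi(s'))\le k(\xi(s'))\le k(\zeta(s)).$$
Integrating only over the set where $\zeta'=1$, we obtain $E(\xi)\ge\int_0^yq(z,k(z))/k(z)\,dz$. The claim follows. \hfill$\Box$

\section{The general case}\label{sec:gen}

\subsection{Upper bound: proof of the first limit in Theorem \ref{th:gen}}

Fix $\e\in(0,1/2)$, set $\delta:=m\e/4$, and let $K$ be given by Lemma \ref{lem:step}. Choose $L\ge\ell_0$ with
\begin{equation}\label{choiceL}
\frac{2K}{mc_0L}\le\frac\e2\quad\hbox{and}\quad\frac{m\e c_0L}2\ge\ln4.
\end{equation}
Then choose $R>0$ such that $\ell(R)\ge3L$ and $u_0=0$ on $[R-1,+\infty)$. For $x$ large, let $z_0\in[R,R+L)$ be such that $x\in z_0+L\Z$.

\medskip\noindent 1. We first bound $u(t,x)$ by a sum over walks. Let $(a,b)$ be a step of size $L$, and $g\ge0$ a bounded function of $t\ge0$. Solve $\partial_tv=\partial_{xx}v+\mu v$ in the cell, with $v=0$ initially, $v=g$ at $a$, and $v=0$ at the other endpoint. Set
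$$(\Phi_{a,b}\,g)(t):=\min\{1,v(t,b)\}.$$
The map $\Phi_{a,b}$ is order preserving and subadditive. Since $f(x,u)\le\mu(x)u$ and $u\le1$, the maximum principle gives, for $b\ge z_0+L$,
$$u(\cdot,b)\le\Phi_{b-L,b}\,u(\cdot,b-L)+\Phi_{b+L,b}\,u(\cdot,b+L).$$
Start from $b=x$ and iterate this inequality $N_0$ times, leaving untouched the terms that have reached $z_0$. Then bound the innermost $u$ by $1$ in each term. We get
\begin{equation}\label{walks}
u(t,x)\le\sum_\omega\Phi_\omega(t),\qquad\Phi_\omega:=\Phi_{a_{N-1},a_N}\circ\dots\circ\Phi_{a_0,a_1}(1).
\end{equation}
The sum runs over the walks $\omega=(a_0,\dots,a_N)$ with steps of size $L$ such that $a_N=x$, $a_i>z_0$ for $i\ge1$, and either $N=N_0$, or $N<N_0$ and $a_0=z_0$. At most $2^N$ of them have $N$ steps. We regard $\omega$ as a path of length $NL$.

\medskip\noindent 2. We now estimate one term. Let $k\le9M$ be admissible for $\omega$, and put $k_i:=k((i-1)L)+\delta$ for $1\le i\le N+1$. Let $J_i$ and $\gamma_i$ be attached to the step $(a_{i-1},a_i)$. For $z$ between $a_{i-1}$ and $a_i$ one has $J_i\subset W(z)$, because $\ell(z)\ge3L$. Hence
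\begin{equation}\label{stepi}
k_i\ge\lambda(J_i)+\delta\quad\hbox{and}\quad\gamma_i(k_i)\ge\int_{(i-1)L}^{iL}q(\omega(s),k(s))\,ds.
\end{equation}
If $g(t)\le e^{k_i(t-\theta)}$ for some $\theta\in\R$, we compare $v$ with $e^{k_i(t-\theta)}\psi_{k_i}$. Lemma \ref{lem:step} and \eqref{flat} give
$$(\Phi_{a_{i-1},a_i}\,g)(t)\le\min\{1,e^{k_i(t-\theta')}\}\le e^{k_{i+1}(t-\theta')},\qquad\theta':=\theta+\frac{\gamma_i(k_i)-K}{k_i}.$$
We start from $1\le e^{k_1t}$, and at the last step we use \eqref{flat} with $k'=m/2$. This yields
$$\Phi_\omega(t)\le e^{m(t-\theta_N)/2},\qquad\theta_N:=\sum_{i=1}^N\frac{\gamma_i(k_i)-K}{k_i}.$$
On the $i$-th step, $q(\omega(s),k(s))\le4\sqrt M$ and $k(s)+\delta\ge k_{i+1}$. Thus \eqref{stepi} implies
\begin{align*}
\theta_N&\ge\int_0^{NL}\frac{q(\omega,k)}{k+\delta}\,ds-4\sqrt M\,L\sum_{i=1}^N\Big(\frac1{k_{i+1}}-\frac1{k_i}\Big)-\frac{2KN}m\\
&\ge\Big(1-\frac\e2\Big)\int_0^{NL}\frac{q(\omega,k)}{k}\,ds-\frac{8\sqrt M\,L}m-\frac\e2E(\omega),
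\end{align*}
where we used $E(\omega)\ge c_0NL$ and \eqref{choiceL}. We optimize over $k$ and use \eqref{choiceL} again. With $K':=e^{4\sqrt ML}$,
\begin{equation}\label{onewalk}
\Phi_\omega(t)\le K'e^{\frac m2(t-(1-\e)E(\omega))}\le K'\,4^{-N}e^{\frac m2(t-(1-2\e)E(\omega))}.
\end{equation}

\medskip\noindent 3. By \eqref{onewalk}, the walks with $N=N_0$ contribute at most $K'2^{-N_0}e^{mt/2}$ to \eqref{walks}. This tends to $0$ as $N_0\to+\infty$. The other walks start at $z_0$, so they satisfy $N\ge(x-z_0)/L$ and, by Lemma~\ref{lem:E}, $E(\omega)\ge\Theta(x)-C_0(R+L)$. Therefore
$$\sup_{t\le(1-2\e)\Theta(x)}u(t,x)\le K'e^{mC_0(R+L)/2}\sum_{N\ge(x-z_0)/L}2^{-N}\to0\quad\hbox{as }x\to+\infty.$$
As $\e$ is arbitrary, the first limit is proved. \hfill$\Box$

\subsection{Construction of two subsolutions}

Let $U(t,x):=\inf_{s\ge t}u(s,x)$, which is nondecreasing in $t$. For $\delta\in(0,m/4]$, choose $\eta_\delta\in(0,1)$ such that $f(x,v)\ge(\mu(x)-\delta)v$ for $v\in[0,\eta_\delta]$. We will use the following form of the comparison principle. If a bounded function $v\le\eta_\delta$ satisfies $\partial_tv\le\partial_{xx}v+(\mu-\delta)v$ where it is positive, and lies below $u$ on the parabolic boundary of a domain, then it lies below $u$ in that domain.

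For example, a small multiple of the principal eigenfunction of a large interval lies below $u(1,\cdot)>0$, and is a stationary subsolution. Hence
\begin{equation}\label{local}
\inf_{[0,X]}U(1,\cdot)>0\quad\hbox{for all }X>0.
\end{equation}
The next lemma lets the solution grow at a given place.

\begin{lem}\label{lem:wait}
There is $K_0=K_0(m)$ with the following property. Let $r\ge\ell_0$, $J=(a-r,a+r)$ and $\sigma\ge0$. If $U(t,a)\ge h>0$, then
$$U(t+\sigma+2r,a)\ge e^{-K_0r}\min\{he^{(\lambda(J)-\delta)\sigma},\eta_\delta\}.$$
\end{lem}
{\bf Proof.} The function $(s,z)\mapsto\min\{h,\eta_\delta\}\,\mathrm{erfc}\big(|z-a|/(2\sqrt{s-t})\big)$ solves the heat equation on each side of $a$, and is nondecreasing in $s>t$. By comparison,
\begin{equation}\label{heat}
U(t+r,z)\ge\rho\min\{h,\eta_\delta\}\quad\hbox{for }|z-a|\le r,\qquad\rho:=\mathrm{erfc}(\sqrt r/2).
\end{equation}
We choose $K_0$ so that $\rho^2\ge e^{-K_0r}$ for all $r\ge\ell_0$.

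Let $\chi$ be the principal eigenfunction of $J$, with $\max\chi=\chi(z_*)=1$, and let $h_1:=\rho\min\{he^{(\lambda(J)-\delta)\sigma},\eta_\delta\}$. Since $\lambda(J)>\delta$, the function $h_1e^{(\lambda(J)-\delta)(s-\sigma)}\chi(z)$ is at most $\eta_\delta$ for $0\le s\le\sigma$, and at most $\rho\min\{h,\eta_\delta\}$ at $s=0$. So it lies below $u(t'+s,z)$ for every $t'\ge t+r$. Thus $U(t+r+\sigma,z_*)\ge h_1$. We conclude by applying \eqref{heat} again, this time from $z_*$ to $a$. \hfill$\Box$

\bigskip

The second lemma carries the solution across a step. Its subsolution is a differential version of the exponential tilting argument from large deviation theory.

\begin{lem}\label{lem:cross}
There is $B=B(\delta,f)\ge3K_0$ with the following property. Let $(a,b)$ be a step of size $L\ge\max\{\ell_0,\delta^{-2},1\}$. Let $\lambda(J)+2\delta\le k\le9M$ and $\tau:=\gamma'(k)$. If $0<h\le e^{-BL}$ and $U(t,a)\ge h$, then
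$$U(t+\tau+B\sqrt L,b)\ge h\exp\big((k-\delta)\tau-\gamma(k)-B\sqrt L\big).$$
\end{lem}
{\bf Proof.} Let $\alpha:=L^{-1/2}\le\delta$. By Lemma \ref{lem:step} and Taylor's formula,
\begin{equation}\label{tilt}
e^{\pm\alpha\tau}\frac{\psi_{k\pm\alpha}(b)}{\psi_k(b)}\le\exp\big(2K+\gamma(k)\pm\alpha\gamma'(k)-\gamma(k\pm\alpha)\big)\le e^{3K}.
\end{equation}
Set $\beta:=e^{-3K}/4$ and $s_0:=\sqrt L\ln(1/\beta)$, so that $\beta e^{\alpha s_0}=1$. For $-s_0\le s\le\tau$ and $z$ in the cell, define
$$v(s,z):=he^{-9Ms_0}e^{(k-\delta)s}\Big(\psi_k(z)-\beta e^{\alpha s}\psi_{k+\alpha}(z)-\beta e^{-\alpha s}\psi_{k-\alpha}(z)\Big).$$
This function solves $\partial_sv=\partial_{zz}v+(\mu-\delta)v$. Since $\tau\le KL$, one has $v\le hKe^{9MKL}\le\eta_\delta$ if $B$ is large.

Consider the parabolic boundary. At $s=-s_0$, $v\le0$ because $\psi_{k-\alpha}\ge\psi_k$. At $z=a$, one has $v\le h$ for $s\le s_0$ and $v\le0$ for $s\ge s_0$. At the other endpoint, $v=0$. Hence $u(t'+s_0+s,z)\ge v(s,z)$ for all $t'\ge t$. By \eqref{tilt} and Lemma \ref{lem:step},
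$$U(t+s_0+\tau,b)\ge v(\tau,b)\ge\frac h2\exp\big((k-\delta)\tau-\gamma(k)-K-9Ms_0\big).$$
This is the desired bound for $B$ large. \hfill$\Box$

\subsection{Lower bound: proof of the second limit in Theorem \ref{th:gen}}

Fix $\delta\in(0,m/4]$ and let $x$ be large. Take a path $\xi$ from $0$ to $x$ with $E(\xi)\le\Theta(x)+1\le2C_0x$. Its length $S$ is at most $Ax$.

\medskip\noindent 1. We discretize $\xi$ at a scale larger than the windows $W$. Let $L:=x/\lfloor x/\ell(Ax)\rfloor$. Then $L\ge\ell(Ax)$ and $x\in L\Z$, while $L\to+\infty$ and $L=o(x)$ as $x\to+\infty$. Let $s_0:=0$, and let $s_i$ be the first time after $s_{i-1}$ at which $|\xi-\xi(s_{i-1})|=L$. This defines $s_1<\dots<s_N$ with $N\le Ax/L$. The points $a_i:=\xi(s_i)$ belong to $L\Z$ and $|a_N-x|<L$, so $a_N=x$. Let $J_i$ and $\gamma_i$ be attached to the step $(a_{i-1},a_i)$, and define
$$\lambda_i:=\lambda\big((a_i-3L,a_i+3L)\big)\ge\lambda(J_i),\qquad\kappa_i:=\delta\Big\lceil\frac1\delta\max_{j\ge i}\lambda_j\Big\rceil+2\delta.$$
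The sequence $(\kappa_i)$ is nonincreasing, and $\lambda_i+2\delta\le\kappa_i\le2M$. Let $I$ consist of $N$ and of those $i<N$ for which $\kappa_i>\kappa_{i+1}$. Then
\begin{equation}\label{setI}
\#I\le2M/\delta,\qquad\kappa_i\le\lambda_i+3\delta\ \hbox{ for }i\in I.
\end{equation}
Consider the finite-dimensional problem
$$V:=\max\Big\{\sum_{i=1}^N\frac{\gamma_i(k_i)}{k_i}\ \Big|\ k_1\ge\dots\ge k_N,\ \ k_i\ge\kappa_i\hbox{ for }i\in I\Big\}.$$
Its constraints imply $k_i\ge\kappa_i$ for all $i$. By Lemma \ref{lem:q} and compactness, the maximum is attained at some $(k_i)$ with $k_1\le9M$, which we now fix.

Let $k(s):=k_i$ on $[s_{i-1},s_i)$ and $k(s):=k_N$ on $[s_N,S]$. One has $W(\xi(s))\subset J_i$ on $[s_{i-1},s_i]$, and $W(\xi(s))\subset(x-3L,x+3L)$ on $[s_N,S]$. So $k$ is admissible for $\xi$. On $[s_{i-1},s_i]$, moreover, $q(\xi(s),k_i)\ge q_{J_i}(\xi(s),k_i)\ge0$, and $\xi$ covers the segment from $a_{i-1}$ to $a_i$. Consequently,
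\begin{equation}\label{VE}
V\le E(\xi)\le\Theta(x)+1.
\end{equation}

\medskip\noindent 2. We write the optimality conditions in the variables $y_i=1/k_i$. The constraints read $y_{i+1}-y_i\ge0$ for $i<N$, and $1-\kappa_iy_i\ge0$ for $i\in I$. As they are affine, there exist Karush-Kuhn-Tucker multipliers, respectively $p_i\ge0$ and $\sigma_i\ge0$, each of which vanishes if its constraint is strict. Put $p_0=p_N=0$, $\sigma_i=0$ for $i\notin I$, and $\tau_i:=\gamma_i'(k_i)\ge0$. The derivative of the objective with respect to $y_i$ is $\gamma_i(k_i)-k_i\tau_i$, and $\sigma_i\kappa_i=\sigma_ik_i$. Hence
\begin{equation}\label{KKT}
k_i(\tau_i+\sigma_i)-\gamma_i(k_i)=p_{i-1}-p_i\quad\hbox{for }1\le i\le N.
\end{equation}
Multiply by $y_i$ and sum. Since $\sum_iy_i(p_{i-1}-p_i)=\sum_{1\le i<N}p_i(y_{i+1}-y_i)=0$, we find
\begin{equation}\label{total}
\sum_{i=1}^N(\tau_i+\sigma_i)=V.
\end{equation}

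\medskip\noindent 3. We let the solution cross the $i$-th step in time $\tau_i$, and then grow near $a_i$ for the time $\sigma_i$. Define $t_0:=1$, $d_0:=BL$ and
\begin{align*}
t_i&:=t_{i-1}+\tau_i+\sigma_i+B\sqrt L+6L\,\mathbf 1_{i\in I},\\
d_i&:=d_{i-1}+4\delta(\tau_i+\sigma_i)+B\sqrt L+BL\,\mathbf 1_{i\in I}.
\end{align*}
We claim that
\begin{equation}\label{induc}
U(t_i,a_i)\ge e^{-p_i-d_i}\quad\hbox{for }0\le i\le N.
\end{equation}
For $x$ large, \eqref{local} gives $e^{-BL}\le\min\{U(1,0),\eta_\delta\}$, and so the claim holds for $i=0$. Assume it for $i-1$. Lemma \ref{lem:cross} applies with $h=e^{-p_{i-1}-d_{i-1}}\le e^{-BL}$, and gives
$$U(t_{i-1}+\tau_i+B\sqrt L,a_i)\ge h':=h\exp\big((k_i-\delta)\tau_i-\gamma_i(k_i)-B\sqrt L\big).$$
By \eqref{KKT},
$$h'e^{(k_i-4\delta)\sigma_i}\ge h'':=\exp\big(-p_i-d_{i-1}-4\delta(\tau_i+\sigma_i)-B\sqrt L\big),$$
and $h''\le e^{-BL}\le\eta_\delta$. If $i\notin I$, then $\sigma_i=0$ and \eqref{induc} follows. Let $i\in I$. Since $\sigma_i>0$ forces $k_i=\kappa_i$, \eqref{setI} shows that $(\lambda_i-\delta)\sigma_i\ge(k_i-4\delta)\sigma_i$. Lemma \ref{lem:wait} with $r=3L$ then gives $U(t_i,a_i)\ge e^{-3K_0L}h''$. As $B\ge3K_0$, this proves \eqref{induc}.

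\medskip\noindent 4. For fixed $\delta$, both $N\sqrt L\le Ax/\sqrt L$ and $L\,\#I$ are $o(x)$. By \eqref{VE} and \eqref{total},
$$t_N\le\Theta(x)+o(x),\qquad d_N\le4\delta\,\Theta(x)+o(x).$$
Since $p_N=0$, we have $U(t_N,x)\ge e^{-d_N}$. Apply Lemma \ref{lem:wait} once more, with $m/4$ in place of $\delta$, $r=\ell_0$ and $\sigma=4d_N/m$. We obtain
$$U\Big(\big(1+16\delta/m\big)\Theta(x)+o(x),\,x\Big)\ge\eta:=e^{-K_0\ell_0}\eta_{m/4}.$$
The number $\eta$ does not depend on $\delta$, which is arbitrarily small, and $\Theta(x)\ge c_0x$. Part 1 of Theorem \ref{th:gen} is proved. \hfill$\Box$

\subsection{The speeds: proof of parts 2 and 3 of Theorem \ref{th:gen}}

Let $\underline w$ and $\overline w$ be the lower and upper limits of $x/\Theta(x)$. They are positive and finite by Lemma \ref{lem:E}.

If $c>\overline w$, there is $\e>0$ such that $x/c\le(1-\e)\Theta(x)$ for all large $x$. Part 1 then gives $\sup_{x\ge ct}u(t,x)\to0$. If $c<\overline w$, part 1 gives $x_n\to+\infty$ with $u(x_n/c,x_n)\ge\eta/2$. Hence $w^*=\overline w$.

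If $c<\underline w$, part 1 gives $X$ such that $u(t,x)\ge\eta/2$ for $X\le x\le ct$, while \eqref{local} covers $[0,X]$. If $c>\underline w$, there are $x_n\to+\infty$ with $u(x_n/c,x_n)\to0$. Hence $w_*=\underline w$.

Part 3 of Lemma \ref{lem:E} implies $\inf_{y\ge x}T(y)/y\le\Theta(x)/x\le T(x)/x$. So $T(x)/x$ and $\Theta(x)/x$ have the same lower limit, which completes part 2. The same inequalities show that $w_*=w^*$ if $T(x)/x$ converges.

Conversely, suppose that $w_*=w^*=w$, that is, $\Theta(x)\sim x/w$. For each $x$, Lemma \ref{lem:E} provides $y\ge x$ with $\Theta(y)\le T(y)\le\Theta(x)+1$. It follows that $y/x\to1$. Given $\e>0$, for $x$ large we have $y\le(1+\e)x$, and therefore
$$T((1+\e)x)\le T(y)+C_0\e x\le\Theta(x)+1+C_0\e x.$$
Thus $\limsup T(x)/x\le1/w=\liminf T(x)/x$. \hfill$\Box$

\section{The slowly varying case}\label{sec:slow}

\subsection{Proof of Theorem \ref{th:slow}}

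Any pair of Borel functions $(\lambda,q)$ that satisfies \eqref{pair} defines functionals $E$, $T$ and $\Theta$, for which parts 1 and 2 of Lemma \ref{lem:E} hold. This is the case of $(\mu,\sqrt{k-\mu})$. We need to compare two such pairs.

\begin{lem}\label{lem:stab}
Let $(\lambda,q)$ and $(\tilde\lambda,\tilde q)$ satisfy \eqref{pair}. Let $0<R<x$ and $\delta>0$. Assume that
$$\tilde\lambda(z)\le\lambda(z)+\delta\quad\hbox{and}\quad q(z,k)\le\tilde q(z,k+\delta)+\delta$$
for all $z\in[R,Ax]$ and $k\ge\lambda(z)$. Then $T(x)-\tilde T(x)$ and $\Theta(x)-\tilde\Theta(x)$ are at most $C_1(R+\delta x)$, where $C_1=C_1(m,M)$.
\end{lem}
{\bf Proof.} It is enough to consider paths $\xi$ from $0$ to $x$ with $\tilde E(\xi)\le2C_0x$. Such a path has length at most $Ax$. Its part $\xi_2$ after the last visit to $R$ stays in $[R,Ax]$. If $k$ is admissible for $\xi_2$ and $\lambda$, then $k+\delta$ is admissible for $\xi_2$ and $\tilde\lambda$, and
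$$\frac{q(\xi_2,k)}k\le\frac{\tilde q(\xi_2,k+\delta)}{k+\delta}+\frac{2(C_0+1)}m\,\delta.$$
So the path that goes straight to $R$ and then follows $\xi_2$ has travel time at most $C_0R+\tilde E(\xi)+2(C_0+1)A\delta x/m$. This path is straight if $\xi$ is. \hfill$\Box$

\bigskip

Under the hypothesis of Theorem \ref{th:slow}, we can let $\ell$ grow so slowly that the oscillation of $\mu$ over $W(z)$ tends to $0$. By \eqref{eig} and \eqref{qbound},
$$\lambda(z)-\mu(z)\to0\quad\hbox{and}\quad\sup_{k\ge\lambda(z)}\big|q(z,k)-(k-\mu(z))_+^{1/2}\big|\to0\quad\hbox{as }z\to+\infty.$$
For each $\delta>0$ there is thus an $R$ for which Lemma \ref{lem:stab} applies to $(\lambda,q)$ and $(\mu,\sqrt{k-\mu})$, in both orders and for all $x>R$. Hence $T-T_0$ and $\Theta-\Theta_0$ are $o(x)$, and Theorem \ref{th:gen} gives the result. \hfill$\Box$

\subsection{Proof of Theorem \ref{th:equi}}

Observe that if $\phi$ has the limit distribution $\nu$, then for each continuous 1-periodic $h$,
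\begin{equation}\label{unif}
\int_a^bh(\phi(z))\,dz=(b-a)\int h\,d\nu+o(x)\quad\hbox{uniformly in }0\le a\le b\le x.
\end{equation}

\medskip\noindent 1. Assume that $\nu$ exists and that \eqref{gap} holds. By \eqref{elem}, $\liminf T_0(x)/x\ge1/w_\nu$. For the reverse bound, let $k\ge\mu$ be nonincreasing on $[0,x]$. We may suppose $k\le2M$, since $\sqrt{k-\mu}/k$ decreases for $k\ge2\mu$. Fix a small $\e>0$. For large $x$, \eqref{gap} provides a point of $[(1-\e)x,x]$ where $\mu=M$. So $k\ge M$ on $[0,(1-\e)x]$.

On that interval, round $k$ up to the grid $M+\e\Z$. This changes the integrand by $O(\sqrt\e)$. The rounded function takes its values in a fixed finite set, and its level sets are intervals. Applying \eqref{unif} on each of them, we get $T_0(x)\le x/w_\nu+O(\sqrt\e\,x)+o(x)$. Thus $T_0(x)/x\to1/w_\nu$, and $w_*=w^*=w_\nu$.

\medskip\noindent 2. Assume that $w_*=w^*$ for every profile. Let $h$ be continuous, 1-periodic and nonconstant, with $|h|\le1$. For $\mu_0=1+\e h$ the ratio $T_0(x)/x$ converges. By \eqref{small}, the upper and lower limits of $x^{-1}\int_0^xh(\phi)$ differ by $O(\e)$. As $\e$ is arbitrary, they are equal. By the Riesz theorem, $\phi$ has a limit distribution $\nu$.

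The pointwise bounds that gave \eqref{small} also give $1/w_\infty=\frac12-\frac\e4\int_0^1h+O(\e^2)$. So if the speed is always $w_\infty$, then $\int h\,d\nu=\int_0^1h$ for all $h$, and $\phi$ is equidistributed.

\medskip\noindent 3. Assume that $\nu$ exists and that \eqref{gap} fails. We show that $\nu$ is a Dirac mass and that $w_*<w^*$ for some profile. There are $\rho_0>1$ and $x_n\to+\infty$ such that $\phi(\rho_0x_n)-\phi(x_n)$ is bounded. Given $\e>0$, split $[x_n,\rho_0x_n]$ into a large fixed number of intervals in geometric progression. This gives $\rho>1$ and $a_n\to+\infty$ with $\phi(\rho a_n)-\phi(a_n)\le\e$. Along a subsequence, $\phi(a_n)\to y$ in $\R/\Z$. By \eqref{unif} on $[a_n,\rho a_n]$, the measure $\nu$ is carried by the arc $[y,y+\e]$. As $\e$ is arbitrary, $\nu=\delta_{y_0}$ for some $y_0$.

Now keep the $\rho$ and $a_n$ obtained for $\e=1/8$. Choose a profile with $1\le\mu_0\le5$, $\mu_0=1$ on $[y_0-\frac14,y_0+\frac14]$, and $\mu_0(y_0+\frac12)=5$. Then $\mu=1$ on $[a_n,\rho a_n]$ for large $n$. Taking $k=5$ on $[0,a_n)$ and $k=2$ on $[a_n,\rho a_n]$, we find
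$$T_0(\rho a_n)\ge\frac25a_n+\frac12(\rho-1)a_n+o(a_n).$$
Hence $\limsup T_0(x)/x>2/5$. At the points where $\mu(x)=5$, however, admissibility forces $k\ge5$, so that $T_0(x)\le2x/5$. Therefore $w_*<w^*$. Together with Steps 1 and 2, this proves part 1.

\medskip\noindent 4. If $\phi$ is equidistributed, then \eqref{gap} holds by Step 3, and $w_*=w^*=w_\infty$ by Step 1. The converse was shown in Step 2.

The last assertion of part 2 is a variant of Fej\'er's criterion (see \cite{KN}). Let $h$ be continuous and 1-periodic with mean zero, and let $H$ be a primitive of $h$, which is bounded. If $1/\phi'$ has variation $o(x)$ on $[x_0,x]$, then
$$\int_{x_0}^xh(\phi(z))\,dz=\Big[\frac{H(\phi)}{\phi'}\Big]_{x_0}^x-\int_{x_0}^xH(\phi)\,d\Big(\frac1{\phi'}\Big)=o(x).$$
So $\phi$ is equidistributed. \hfill$\Box$

\subsection{Proof of Theorem \ref{th:sharp}}

\begin{lem}\label{lem:strict}
Assume \eqref{hypmu}. Suppose that there are $D>0$ and $x_n\to+\infty$ such that $x\phi'(x)\le D$ whenever $\phi(x_n)\le\phi(x)\le\phi(x_n)+2$. Then $w_*<w^*$.
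\end{lem}
{\bf Proof.} A closed arc of $\R/\Z$ of length $d\in(0,1)$ has a lift in $[\phi(x_n),\phi(x_n)+2]$. The preimage $[a_n,b_n]$ of this lift satisfies $d=\int_{a_n}^{b_n}\phi'\le D\ln(b_n/a_n)$. So it contains $[a_n,\rho a_n]$, where $\rho:=e^{d/D}>1$.

Suppose that $w_*=w^*=w$, so that $T_0(x)\sim x/w$. Take first an arc on which $\mu_0\ge M-\e>0$. By \eqref{elem},
$$T_0(\rho a_n)-T_0(a_n)\le\frac{(\rho-1)a_n}{2\sqrt{M-\e}}.$$
Letting $n\to+\infty$ and then $\e\to0$, we get $w\ge2\sqrt M$. Take next an arc on which $\mu_0\le M'$, for some $M'<M$. By \eqref{elem} with $k=2M$,
$$T_0(\rho a_n)\ge\frac{a_n}{2\sqrt M}+(\rho-1)a_n\frac{\sqrt{2M-M'}}{2M}.$$
This gives $w<2\sqrt M$, a contradiction. \hfill$\Box$

\bigskip\noindent{\bf Proof of parts 1 and 2.} Part 2 is a special case of Lemma \ref{lem:strict}. Let now $\phi$ be concave near $+\infty$. If $x\phi'(x)\to+\infty$, then $1/\phi'$ is eventually monotone and is $o(x)$. Theorem \ref{th:equi} gives $w_*=w^*=w_\infty$. Otherwise, $x_n\phi'(x_n)$ is bounded along some sequence $x_n\to+\infty$. For $n$ large and $x\ge x_n$, concavity yields
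$$x\phi'(x)\le x_n\phi'(x_n)+(x-x_n)\phi'(x)\le x_n\phi'(x_n)+\phi(x)-\phi(x_n).$$
So Lemma \ref{lem:strict} applies, and $w_*<w^*$. \hfill$\Box$

\bigskip\noindent{\bf Proof of part 3.} For $x$ large, put $\hat x:=e^{C\phi(x)}$ and
$$\tilde\mu(z):=\mu_C(\hat xz/x)=\mu_0\big(\phi(x)+C^{-1}\ln(z/x)\big).$$
Fix $\e\in(0,1)$. Since $z\phi'(z)\to1/C$, the difference $\mu-\tilde\mu$ tends to $0$ uniformly on $[\e x,Ax]$ as $x\to+\infty$. For large $x$, Lemma \ref{lem:stab} therefore applies in both orders to $(\mu,\sqrt{k-\mu})$ and $(\tilde\mu,\sqrt{k-\tilde\mu})$, with $R=\e x$ and $\delta=\e$.

A dilation of paths shows that $\tilde T(x)/x=T_C(\hat x)/\hat x$ and $\tilde\Theta(x)/x=\Theta_C(\hat x)/\hat x$. As $\e$ is arbitrary,
$$\frac{T_0(x)}x-\frac{T_C(\hat x)}{\hat x}\to0\quad\hbox{and}\quad\frac{\Theta_0(x)}x-\frac{\Theta_C(\hat x)}{\hat x}\to0.$$
The map $x\mapsto\hat x$ is continuous and increases to $+\infty$. Since $\mu_C(e^Cz)=\mu_C(z)$, the ratios $T_C(\hat x)/\hat x$ and $\Theta_C(\hat x)/\hat x$ are unchanged when $\hat x$ is multiplied by $e^C$. The two formulas now follow from Theorem \ref{th:slow}, and the strict inequality from part 2. \hfill$\Box$

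\end{document}
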